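\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[margin=1in]{geometry}
\setlist{itemsep=1pt,topsep=4pt,parsep=1pt}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\per}{per}
\newcommand{\sol}{\ensuremath{\mathcal P}}
\newcommand{\discover}{\texttt{\upshape discover}}
\newcommand{\fix}{\texttt{\upshape fix}}

\begin{document}

\title{\Large A Short Proof That Minimum Common String Partition\\
Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Minimum Common String Partition}, one has to cut a string of
length~$n$ into at most~$k$ blocks that can be rearranged into a second given
string. Bulteau and Komusiewicz solved this problem in $k^{21k^2}\poly(n)$ time.
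We give a short proof of their theorem, which also lowers the running time to
$k^{O(k)}\poly(n)$.
\end{abstract}

\section{Introduction}

One way to compare two genomes is to ask how many segments the first must be
broken into before the second can be assembled from them~\cite{FLR09}. For
strings~$x$ and~$y$, a \emph{common string partition} (CSP) divides both strings
into nonempty substrings and pairs those of~$x$ bijectively with equal ones
of~$y$. We call each pair a \emph{block}. For example,
$x=\texttt{abba}\,|\,\texttt{cab}\,|\,\texttt{c}$ and
$y=\texttt{c}\,|\,\texttt{cab}\,|\,\texttt{abba}$ have a CSP with three blocks.
\begin{quote}
\textsc{Minimum Common String Partition (MCSP)}\\
Input: Strings $x$ and $y$, both of length $n$, and an integer $k$.\\
Question: Do $x$ and $y$ have a CSP with at most $k$ blocks?
\end{quote}
The problem goes back to Chen et al.~\cite{CZF05} and Swenson et
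al.~\cite{SMEM08}. Goldstein et al.~\cite{GKZ05} proved it NP-hard, and Cygan et
al.~\cite{CKM21} gave an exact algorithm with running time $O(1.619^n)$. The
first fixed-parameter algorithms combined~$k$ with a measure of how repetitive
the input is~\cite{Dam08,JZZ12}. Bulteau and Komusiewicz~\cite{BK14} then
obtained running time $k^{21k^2}\poly(n)$, and they conjectured that their
algorithm could be improved to $k^{O(k)}\poly(n)$. We are not aware of a later
simplification or improvement. Here, we reprove their theorem with the
conjectured running time (Theorem~\ref{thm:main}).

Several ingredients come from~\cite{BK14}, which in turn builds on
Damaschke~\cite{Dam08}. As in that work, we guess block lengths up to a factor of
two, discover blocks from long to short, compute their maximum extensions, and
postpone the alignment of periodic blocks. Our graph is a variant of their piece
graph, and our two exchange operations are adapted from the correctness proofs of
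their Frame Rules~3 and~5.

The simplification lies in how the remaining blocks are located, which takes up
most of~\cite{BK14}. We follow one extremal solution throughout and prove one
fact about it: the cuts that have room to move form a forest. It follows that
\emph{every} solution of a small system of linear inequalities is close to the
true cuts. This replaces the frames, the six frame rules, the strips, and the
analysis of frame lengths. The forest argument is modeled on the classical one
for vertices of transportation polytopes, and the rounding of slacks to powers of
two recalls Hayes and Larman~\cite{HL83}. The only result used without proof is
that a rational solution of a system of linear inequalities with integer
coefficients can be found, or shown not to exist, in polynomial
time~\cite{Kha80}.

\paragraph{Basic Notation.}
Letters are indexed from~$0$, and \emph{position}~$i$ is the boundary just before
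letter~$i$. For an interval $I=[a,b)$, we write $x[I]$ for the substring between
positions~$a$ and~$b$, and $I+\delta$ for $[a+\delta,b+\delta)$. An integer
$q\ge1$ is a \emph{period} of a string~$s$ if $s[i]=s[i+q]$ whenever both letters
exist. The least period is denoted by $\per(s)$. We need one standard fact about
periods.

\begin{lemma}\label{lem:break}
Let $s$ have period $q\le|s|$, and let $t$ arise from $s$ by adding a letter at
one end. If $t$ does not have period~$q$, then $\per(t)>|s|-q$.
\end{lemma}
\begin{proof}
By symmetry, let the new letter be $t[m]$, where $m=|s|$. A period $p\le m-q$
of~$t$ would give $t[m]=t[m-p]=t[m-p-q]=t[m-q]$, so $t$ would have period~$q$.
\end{proof}

\section{Definitions and an Overview of the Algorithm}

We describe the algorithm in terms of \emph{guesses}, each of which stands for a
branching over all options. A branch is abandoned if one of its steps cannot be
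carried out. Every output is verified, so for correctness we need only consider
yes-instances.

\paragraph{The Solution and What Is Known About It.}
Among the CSPs with the fewest blocks, let \sol{} be one that \emph{minimizes the
product of the block lengths}. By trying all values up to~$k$, we may assume that
\sol{} has exactly $k\le n$ blocks.

A block~$B$ of length~$|B|$ has a \emph{copy} $[a,b)$ in~$x$ and a copy $[a',b')$
in~$y$. We call $a,b,a',b'$ its \emph{corners} and $a'-a$ its \emph{shift}. Each
string has $k+1$ \emph{cuts}: the two \emph{outer} cuts $0$ and~$n$, and $k-1$
\emph{inner} cuts, each of which is a corner of two neighboring blocks. We use
the same symbol for a cut and for its position in~\sol.

\begin{definition}
A \emph{state} records the order of the blocks in both strings. For each
block~$B$, it records the power of two $\lambda_B$ with
$\lambda_B\le|B|<2\lambda_B$ and one of three statuses.
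\begin{itemize}
\item $B$ is \emph{undiscovered}. Its \emph{weight} is $2\lambda_B$.
\item $B$ is \emph{repetitive}, and a period $q\le|B|$ of~$B$ is recorded. Its
weight is~$q$. The \emph{extension} of each copy is the maximal interval that
contains this copy and has period~$q$.
\item $B$ is \emph{fixed}, and its shift~$\delta$ is recorded. Its weight is~$0$.
The extension of the copy in~$x$ is the maximal interval~$I$ that contains this
copy and satisfies $x[I]=y[I+\delta]$. The extension of the copy in~$y$ is
$I+\delta$.
\end{itemize}
Repetitive and fixed blocks are \emph{discovered}. The \emph{slack} of a left
(right) corner of a discovered block is its distance from the left (right) end of
the extension of its copy. For each discovered block, the state also records the
two extensions, a nonempty interval inside each copy, called its \emph{sample},
and the four \emph{rounded slacks}, obtained by rounding the slacks up to the
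next element of $\{0,1,2,4,8,\dots\}$. A state is \emph{correct} if all of its
data are true of~\sol.
\end{definition}

A state gives a system~$\Sigma$ of linear inequalities with one real
variable~$z_c$ for each cut~$c$:
\begin{enumerate}[label=(\arabic*)]
\item\label{c:len} The outer cuts are at $0$ and~$n$, and
$0\le z_b-z_a=z_{b'}-z_{a'}\le2\lambda_B$ for each block~$B$.
\item\label{c:shift} Each fixed block with shift~$\delta$ satisfies
$z_{a'}-z_a=\delta$.
\item\label{c:sample} For each discovered block, the intervals $[z_a,z_b)$ and
$[z_{a'},z_{b'})$ contain their samples.
\item\label{c:slack} For each corner~$c$ of a discovered block, $|z_c-e|\le g$,
where $e$ is the corresponding end of the extension and $g$ is the rounded slack.
\end{enumerate}
If the state is correct, then the positions of the cuts in~\sol{}
satisfy~$\Sigma$.

\paragraph{The Main Loop.}
Let $w$ be the largest weight, and let $K:=62k^2$. We will see that any solution
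of~$\Sigma$ gives all cuts up to an error of~$Kw$. This is precise enough to
handle a block of weight~$w$ with few guesses. An undiscovered one has length at
least~$w/2$, so we can guess a sample inside it. A repetitive one has a sample
whose occurrences are at least~$w$ apart, so we can guess its shift.
Algorithm~\ref{alg:main} repeats this until all weights are constant.

\begin{algorithm}[t]
\caption{The main loop and its two procedures. The corners of $B$ are
$a,b,a',b'$.}
\label{alg:main}
\begin{enumerate}[label={\small\itshape\arabic*},ref=\arabic*,leftmargin=2em]
\item\label{l:init} Guess the order of the blocks and all $\lambda_B$. Declare
all blocks undiscovered.
\item Let $w$ be the maximum of $2$ and all weights. Compute a solution $z$
of~$\Sigma$.\label{l:lp}
\item\label{l:final} If $w=2$, guess each cut $c$ among the integers within $Kw$
of~$z_c$, output the result if it is a CSP, and stop.
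\item Take a block $B$ of weight~$w$. Call $\discover(B)$ if it is undiscovered,
and $\fix(B)$ otherwise.
\item\label{l:ext} Compute the extensions of~$B$, guess its four rounded slacks,
and go to Line~\ref{l:lp}.
\item[] \textbf{Procedure} $\discover(B)$, with $h:=w/4=\lambda_B/2$:
\item\label{l:sample} Guess samples $S$ in~$x$ and $S'$ in~$y$ of length~$h$,
starting at multiples of~$h$ within $Kw+h$ of $z_a$ and~$z_{a'}$, respectively.
\item Let $q:=\per(x[S])$. Guess whether $B$ has period~$q$. If so, declare $B$
repetitive with period~$q$ and return.
\item\label{l:grow} Guess a side. Enlarge $S$ on that side up to and including
the first letter that violates the period~$q$. Call $\fix(B)$.
\item[] \textbf{Procedure} $\fix(B)$, with $S$ the sample of $B$ in~$x$:
\item\label{l:shift} Guess an integer $\delta$ within $2Kw$ of $z_{a'}-z_a$ such
that $x[S]=y[S+\delta]$. Declare $B$ fixed with shift~$\delta$.
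\end{enumerate}
\end{algorithm}

In Section~\ref{sec:blocks}, we derive the main theorem from the error bound. The
bound itself is proved in Sections~\ref{sec:graph} and~\ref{sec:cycles}.

\section{Discovering and Fixing Blocks}\label{sec:blocks}

For now, we take the following lemma for granted.

\begin{lemma}\label{lem:error}
Let the state be correct, and let $w$ be a positive integer that bounds all
weights. Then every solution~$z$ of~$\Sigma$ satisfies $|z_c-c|\le Kw$ for every
cut~$c$.
\end{lemma}

\begin{lemma}\label{lem:round}
In all branches, every guess has $O(k^2+\log n)$ options. Moreover, if a pass
through the loop starts with a correct state and $w>2$, then it ends with a
correct state in some branch.
\end{lemma}
\begin{proof}
If \discover{} is called, then $2\lambda_B=w>2$, so $h$ is a positive integer.
There are $O(K)$ options for each sample in Line~\ref{l:sample} and for each cut
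in Line~\ref{l:final}. The order of the blocks amounts to $k$ guesses with at
most $k$ options each. Each $\lambda_B$ and each rounded slack has $O(\log n)$
options.

It remains to count the options in Line~\ref{l:shift}. There, we have
$\per(x[S])\ge w/8$. Indeed, if $B$ is repetitive, then $\per(x[S])=w$.
Otherwise, $S$ has just been enlarged. Its least period is then still at
least~$q$, and it exceeds $h-q$ by Lemma~\ref{lem:break}, so it is at least
$h/2=w/8$. The difference of two options for~$\delta$ is a period of $x[S]$.
Hence, there are at most $32K+1$ options.

Now assume that the state is correct. In \discover, each copy of~$B$ has length
at least~$2h$. It therefore contains the interval of length~$h$ that starts at
the first multiple of~$h$ at or after its left corner. By Lemma~\ref{lem:error},
these two intervals are options in Line~\ref{l:sample}. If $B$ does not have
period~$q$, then its copy in~$x$ contains the first violating letter on at least
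one side of~$S$. For this side, $S$ stays inside the copy in Line~\ref{l:grow}.
The true shift is an option in Line~\ref{l:shift}, again by
Lemma~\ref{lem:error}. Finally, the extensions in Line~\ref{l:ext} are found by
growing the samples letter by letter. For a fixed block, we grow~$S$ as long as
$x[S]=y[S+\delta]$. For a repetitive block, both samples have length $h\ge q$,
and we grow them as long as they have period~$q$.
\end{proof}

\begin{theorem}\label{thm:main}
MCSP has a deterministic algorithm with running time $k^{O(k)}\poly(n)$. In
particular, it can be solved in $k^{21k^2}\poly(n)$ time and is fixed-parameter
tractable for the parameter~$k$.
\end{theorem}
\begin{proof}
Every pass with $w>2$ makes an undiscovered block discovered or a repetitive
block fixed. Hence, each branch has at most $2k$ such passes and takes polynomial
time. The state is correct after Line~\ref{l:init} in some branch. By
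Lemma~\ref{lem:round}, some branch thus reaches $w=2$ with a correct state. By
Lemma~\ref{lem:error}, the cuts of~\sol{} are then among the options in
Line~\ref{l:final}.

Each branch makes at most $m=O(k)$ guesses, and each guess has $O(k^2L)$ options,
where $L:=1+\ln n$. Since $L^m\le m!\,e^L=m!\,en$, there are $k^{O(k)}\cdot O(n)$
branches.
\end{proof}

\section{Locating the Cuts}\label{sec:graph}

For the rest of the paper, fix a correct state and a number~$w$ as in
Lemma~\ref{lem:error}, and let $R:=5kw$. We first encode what the state tells us
about the cuts as a flow conservation law.

\paragraph{The Cut Graph.}
We group the four corners of each block into one or two \emph{vertices},
according to the status of the block. The \emph{balance} of a vertex is the
signed sum of its corners, where $b$ and~$a'$ have sign~$+$, and $a$ and~$b'$
have sign~$-$.
\begin{center}
\begin{tabular}{lll}
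status & vertices & balances\\\hline
undiscovered & $\{a,b\}$ and $\{a',b'\}$ & $b-a$ and $a'-b'$\\
fixed & $\{a,a'\}$ and $\{b,b'\}$ & $a'-a$ and $b-b'$\\
repetitive & $\{a,b,a',b'\}$ & $b-a+a'-b'$
\end{tabular}
\end{center}
A vertex has the status of its block; note that an undiscovered vertex is simply
one copy. Each inner cut occurs with sign~$+$ in one vertex and with sign~$-$ in
another. We regard it as an \emph{edge} from the former to the latter. Thus, the
edges in~$x$ point to the right and those in~$y$ point to the left. The resulting
multigraph has at most $2k$ vertices and at most $2k$ edges.

\begin{definition}
An inner cut~$c$ is \emph{free} if, for every discovered block~$B$ with
corner~$c$, both $|B|$ and the slack of this corner are at least~$R$.
\end{definition}

The next lemma is the only place where the choice of~\sol{} matters. We prove it
in Section~\ref{sec:cycles}.

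\begin{lemma}\label{lem:forest}
If edge directions are ignored, then the free cuts form a forest.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Call $z_c-c$ the \emph{error} of~$c$. Outer cuts have error~$0$. For a corner~$c$
of a discovered block~$B$ with slack~$\sigma$, Conditions~\ref{c:len}
and~\ref{c:sample} give $|z_c-c|\le2\lambda_B\le2|B|$, and
Condition~\ref{c:slack} gives $|z_c-c|\le2\sigma+\sigma$. Hence,
$|z_c-c|\le3R\le Kw$ for every cut~$c$ that is not free.

By Conditions~\ref{c:len} and~\ref{c:shift}, the signed sum of the errors at a
vertex is~$0$ if the vertex is fixed or repetitive. If it is undiscovered, then
this sum has absolute value at most $2\lambda_B\le w$. Now let $c$ be free.
Delete~$c$ from the forest, take the tree containing one of its endpoints, and
add up the signed sums over the vertices of this tree. The edges of the tree
cancel. What remains is the error of~$c$, which appears once, and at most $4k$
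errors of cuts that are not free. Therefore,
$|z_c-c|\le2kw+4k\cdot3R\le62k^2w$.
\end{proof}

\section{Ruling Out Cycles of Free Cuts}\label{sec:cycles}

For a position~$c$ in one of the strings, the \emph{window} $W_r(c)$ is the
substring formed by the $r$ letters before~$c$ and the $r$ letters after it. (Pad
both strings with blanks so that it is always defined.) If $c$ is a free corner
of a discovered block, then $W_R(c)$ lies inside the extension. Thus, two free
cuts $c$ and~$d$ at a common vertex are related as follows.
\begin{enumerate}[label=(\alph*)]
\item If the vertex is undiscovered, then $c$ and $d$ are in the same string, at
distance at most~$w$.
\item\label{w:fixed} If it is fixed, then $W_R(c)=W_R(d)$.
\item\label{w:rep} If it is repetitive with period $q\le w$, let $\omega$ be the
two-way infinite continuation of the block with period~$q$. Both extensions, and
hence $W_R(c)$ and $W_R(d)$, are substrings of~$\omega$. Note that each substring
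of~$\omega$ of length~$\ell$ occurs in each one of length at least $\ell+q$.
\end{enumerate}
In all three cases,
\begin{equation}\label{eq:window}
W_{r-w}(d)\text{ occurs in }W_r(c)\qquad\text{whenever }w\le r\le R.\tag{$*$}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Suppose that $C$ is a simple cycle of free cuts, possibly of length two. We
construct a CSP that has fewer blocks than~\sol, or equally many and a smaller
product of lengths. Observe that if $C$ has no repetitive vertex, then it is a
directed cycle, since every other vertex has one corner of each sign.

\medskip\noindent
\emph{Case 1: $C$ has no repetitive vertex, and it has undiscovered vertices in
both strings.}
Then $C$ contains a directed path from the copy in~$y$ of an undiscovered
block~$V$ to the copy in~$x$ of an undiscovered block~$U$ such that all interior
vertices are fixed. The first and last cuts of this path are the left corners of
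these two copies. By~\ref{w:fixed}, all its cuts have the same window~$W_R$.
Hence, one of $U$ and~$V$ is a prefix of the other. The rest of this case is
symmetric in the two, so let $t:=|U|\le|V|\le w$.

Move all cuts of the path $t$ positions to the right. The affected fixed blocks
keep their shifts and stay inside their extensions, so their copies remain equal.
Their lengths were at least~$R$ and change by at most~$t$. The copy of~$U$ in~$x$
disappears, and the copy of~$V$ in~$y$ loses its first $t$ letters. If $U$
and~$V$ are the same block, then we have a CSP with fewer blocks. Otherwise,
split the copy of~$V$ in~$x$ after $t$ letters. Pair the first part with the copy
of~$U$ in~$y$, and the second part with the rest of the copy of~$V$ in~$y$. If
$t=|V|$, then the second part is empty, and we again have fewer blocks. If
$t<|V|$, then we have $k$ blocks, and the product of their lengths has been
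multiplied by at most
\[
\Bigl(1-\frac t{|V|}\Bigr)\Bigl(1+\frac tR\Bigr)^k
\le\exp\Bigl(-\frac tw+\frac{kt}R\Bigr)<1 .
\]

\medskip\noindent
\emph{Case 2: Otherwise.}
We first choose a step size $p\le kw$. If all vertices of~$C$ are fixed, let
$p:=1$. In the remaining cases, we find $p$ and a cut~$c_0$ of~$C$ such that
$W_{4kw}(c_0)$ has period~$p$.
\begin{itemize}
\item If $C$ has a repetitive vertex, let $p$ be its period, and let $c_0$ be a
cut of~$C$ at this vertex.
\item If not, then the undiscovered vertices of~$C$ all lie in one string,
say~$x$. Let $p\le kw$ be their total length. Follow the directed cycle~$C$ from
any cut~$c_0$, and let $s$ be the total length of the undiscovered copies passed
on the way to the current cut~$c$. The window $W_{4kw}(c-s)$ never changes: at an
undiscovered vertex, $c$ and~$s$ grow by the same amount, and at a fixed vertex,
\ref{w:fixed} applies because $s+4kw\le R$. After a full turn, we obtain
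$W_{4kw}(c_0-p)=W_{4kw}(c_0)$, so this window has period~$p$.
\end{itemize}
Applying~\eqref{eq:window} at most $2k$ times, we see that, unless all vertices
of~$C$ are fixed, $W_{2kw}(c)$ has period~$p$ for every cut~$c$ of~$C$.

Now traverse~$C$ in either direction. Move each cut by~$+p$ if its edge is
traversed forward, and by~$-p$ otherwise. This preserves all balances. An
affected discovered block had length at least $R>2p$ and its moved corners had
slack at least~$R$, so it stays nonempty and inside its extensions. We check that
the two copies of every affected block remain equal.
\begin{itemize}
\item An undiscovered copy on~$C$ is translated by~$\pm p$ within the window
$W_{2kw}$ of its left corner. This window has period~$p$, so the content of the
copy does not change.
\item A fixed block keeps its shift at both ends, so its copies are equal by the
definition of the extensions.
\item For a repetitive block with period~$q$, take $\omega$ from~\ref{w:rep} and
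a cut~$c$ of~$C$ at its vertex. Since $4kw\ge p+1+q$, every substring of~$\omega$
of length $p+1$ occurs in $W_{2kw}(c)$. Hence, $\omega$ has period~$p$. The new
copies are substrings of~$\omega$ of equal length, and their starting points have
moved by multiples of~$p$. So they are equal.
\end{itemize}
The two directions thus give two CSPs with $k$ blocks, in which each block~$B$
has length $|B|+\varepsilon_B$ and $|B|-\varepsilon_B$, respectively. Some cut
has moved, so not all $\varepsilon_B$ are zero. Consequently,
\[
\prod_B\bigl(|B|+\varepsilon_B\bigr)\cdot\prod_B\bigl(|B|-\varepsilon_B\bigr)
=\prod_B\bigl(|B|^2-\varepsilon_B^2\bigr)<\Bigl(\prod_B|B|\Bigr)^2,
\]
and one of the two CSPs has a smaller product of lengths than~\sol.
\end{proof}

\section{Conclusion}

The fixed-parameter tractability of MCSP follows from the fact that the free cuts
of an extremal solution form a forest. Because the rounded slacks of a block are
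guessed only when its status changes, each block costs a constant number of
guesses, and this gives the running time $k^{O(k)}\poly(n)$. Two questions
of Bulteau and Komusiewicz~\cite{BK14} are not addressed here. The first is
whether $2^{O(k)}\poly(n)$ time is possible; our algorithm already exceeds this
bound when it guesses the order of the blocks. The second is whether the result
carries over to the signed problem, in which blocks may be reversed.

\begin{thebibliography}{10}

\bibitem{BK14}
L.~Bulteau and C.~Komusiewicz.
\newblock Minimum common string partition parameterized by partition size is
fixed-parameter tractable.
\newblock In \emph{Proc.\ 25th SODA}, pages 102--121. SIAM, 2014.
arXiv:1305.0649.

\bibitem{CZF05}
X.~Chen, J.~Zheng, Z.~Fu, P.~Nan, Y.~Zhong, S.~Lonardi, and T.~Jiang.
\newblock Assignment of orthologous genes via genome rearrangement.
\newblock \emph{IEEE/ACM Trans.\ Comput.\ Biol.\ Bioinform.}, 2(4):302--315,
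2005.

\bibitem{CKM21}
M.~Cygan, A.~S. Kulikov, I.~Mihajlin, M.~Nikolaev, and G.~Reznikov.
\newblock Minimum common string partition: Exact algorithms.
\newblock In \emph{Proc.\ 29th ESA}, volume 204 of \emph{LIPIcs}, pages
35:1--35:16, 2021.

\bibitem{Dam08}
P.~Damaschke.
\newblock Minimum common string partition parameterized.
\newblock In \emph{Proc.\ 8th WABI}, volume 5251 of \emph{LNCS}. Springer, 2008.

\bibitem{FLR09}
G.~Fertin, A.~Labarre, I.~Rusu, E.~Tannier, and S.~Vialette.
\newblock \emph{Combinatorics of Genome Rearrangements}.
\newblock MIT Press, 2009.

\bibitem{GKZ05}
A.~Goldstein, P.~Kolman, and J.~Zheng.
\newblock Minimum common string partition problem: Hardness and approximations.
\newblock \emph{Electron.\ J.\ Comb.}, 12:R50, 2005.

\bibitem{HL83}
A.~C. Hayes and D.~G. Larman.
\newblock The vertices of the knapsack polytope.
\newblock \emph{Discrete Appl.\ Math.}, 6(2):135--138, 1983.

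\bibitem{JZZ12}
H.~Jiang, B.~Zhu, D.~Zhu, and H.~Zhu.
\newblock Minimum common string partition revisited.
\newblock \emph{J.\ Comb.\ Optim.}, 23:519--527, 2012.

\bibitem{Kha80}
L.~G. Khachiyan.
\newblock Polynomial algorithms in linear programming.
\newblock \emph{USSR Comput.\ Math.\ Math.\ Phys.}, 20(1):53--72, 1980.

\bibitem{SMEM08}
K.~M. Swenson, M.~Marron, J.~V. Earnest-DeYoung, and B.~M.~E. Moret.
\newblock Approximating the true evolutionary distance between two genomes.
\newblock \emph{ACM J.\ Exp.\ Algorithmics}, 12, 2008.

\end{thebibliography}

\end{document}
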